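\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\eqn#1{Eq.~(\ref{#1})}
\def\eqns#1#2{Eqs.~(\ref{#1}) and~(\ref{#2})}
\def\nn{\nonumber}
\def\ord{{\cal O}}
\def\cM{{\cal M}}
\def\cA{{\cal A}}
\def\cH{{\cal H}}
\def\cV{{\cal V}}
\def\eps{\epsilon}
\def\as{\alpha_S}
\def\gs{g_S}
\def\tgs{\tilde g_S}
\def\av#1{\langle #1\rangle}
\def\bS{{\bf S}}
\def\bT{{\bf T}}
\def\bG{{\bf \Gamma}}
\def\bb{{\bf b}}
\def\br{{\bf r}}

\title{Three-Reggeon exchange in the high energy limit of QCD\\
at five loops and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Regge-pole factorisation of the signature-odd parton-parton amplitude fails
for the next-to-next-to-leading logarithms, which are known through four
loops. Using the Wilson-line description of the high-energy limit, we show
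that from four loops onwards their colour-octet part is a single
three-Reggeon matrix element between two simple sources. We use this to prove
the conjecture that multi-Reggeon exchange has no planar part beyond three
loops. At large $N$ we obtain the factorisation-violating term of Del Duca
and Glover to all orders, as the exchange of a reggeized gluon and a BFKL
Pomeron. We then compute the five-loop term for any $N$, in every colour
channel and including the finite part, and extract the corresponding term of
the soft anomalous dimension.
\end{abstract}

\section{Introduction}
\label{sec:a}

When $s\gg|t|$, QCD amplitudes develop powers of $\ln(s/|t|)$ at every order
in the coupling. In the part of the amplitude that is odd under
$s\leftrightarrow u$, the leading logarithms (LL)~\cite{BFKL} and the
next-to-leading ones (NLL)~\cite{FFKR} are resummed by the exchange of one
reggeized gluon, or Reggeon. Del Duca and Glover~\cite{DG} showed that this
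is no longer so at next-to-next-to-leading logarithmic (NNLL) accuracy. A
combination of the two-loop quark-quark, quark-gluon and gluon-gluon
amplitudes that vanishes for a Regge pole equals instead
$3\pi^2(N^2+1)/(N^2\eps^2)$, where $N$ is the number of colours. They
suggested three-Reggeon exchange as the cause.

The violation was later derived from infrared
factorisation~\cite{DDGMW,DFMV}. Three-Reggeon exchange was computed through
three loops, both from Feynman diagrams~\cite{FL} and from the rapidity
evolution of Wilson lines~\cite{Balitsky,CH,CGV}, and it has also been studied
in effective field theory~\cite{GMRRS}. In Refs.~\cite{FGMV,FGMMV} the whole
NNLL tower was expressed through the leading-order evolution kernel, and
evaluated at four loops. To our knowledge this is the highest order available.
The planar terms cancel at four loops, and Ref.~\cite{Dis} conjectured that
they do so at all higher orders. This conjecture underlies the separation of
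pole and cut used to define the three-loop Regge trajectory~\cite{Dis,Caola}.

In this paper we start from the same expression for the tower and simplify it
to all orders. This allows us to prove the conjecture, to resum the
factorisation-violating term at large $N$, and to compute the five-loop term
with its full dependence on $N$.

\section{Multi-Reggeon exchange in the high-energy limit}
\label{sec:b}

We consider $ij\to ij$ scattering, with $i,j=q,g$, in $4-2\eps$ dimensions.
We denote by $\cM^{(0)}$ the tree amplitude and by $\cM^{(\pm)}$ the
amplitudes of definite signature. As in Ref.~\cite{DG}, we use the coupling
\begin{equation}
\tgs^2=\gs^2\,c_\Gamma\left(\frac{\mu^2}{-t}\right)^{\eps},\qquad
c_\Gamma=\frac{\Gamma(1+\eps)\Gamma^2(1-\eps)}{(4\pi)^{2-\eps}\,\Gamma(1-2\eps)}\,,
\end{equation}
and we define
\begin{equation}
L=\ln\frac{s}{-t}-\frac{i\pi}{2}\,,\qquad
x=\frac{2N\tgs^2}{\eps}\,L\,,\qquad
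\eta=\frac{2\pi i\,\tgs^2}{\eps}\,.
\end{equation}
Thus $e^x$ is the LL Regge factor. All functions of $x$ are understood as
power series. We write the Casimir of a $t$-channel colour representation as
$\bT_t^2=N(1+\delta)$, so that $\delta=-1$ for the singlet, $\delta=0$ for the
octets, $\delta=1$ for the decuplets and $\delta=1\pm2/N$ for the two
remaining representations. The reduced amplitude $\hat\cM$ is the amplitude
divided by $e^{(1+\delta)x}$. We also set $N_A=N^2-1$ and
$\bS=(\bT_s^2-\bT_u^2)/2$.

The Reggeons carry transverse momenta $k_m$ that add up to $q$, and we choose
units in which $q^2=-t=1$. We define
\begin{equation}
\xi(k)=(k^2)^{-\eps},\quad \xi_m=\xi(k_m),\quad \bar\xi_m=\xi(q-k_m),\quad
v_m=\xi_m-1,\quad u_m=\bar\xi_m-1\,.
\end{equation}
The integrals over two and three Reggeons are
\begin{equation}
\av{X}_2=\int\frac{Dk_1\,X}{k_1^2k_2^2}\,,\qquad
\av{X}=\int\frac{Dk_1Dk_2\,X}{k_1^2k_2^2k_3^2}\,,\qquad
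Dk=-\frac{\eps}{4\pi c_\Gamma}\frac{d^{2-2\eps}k}{(2\pi)^{2-2\eps}}\,.
\end{equation}
Reggeons 1 and 2, of total momentum $p$, interact through the BFKL operator
\begin{equation}
h\Psi(k_1)=-\frac12\int Dk'
\left[\frac{k_1^2}{k'^2(k_1-k')^2}+\frac{k_2^2}{(p-k')^2(k_1-k')^2}
-\frac{p^2}{k'^2(p-k')^2}\right]\big[\Psi(k')-\Psi(k_1)\big]\,.
\label{hdef}
\end{equation}
With three Reggeons we call this operator $h_3$, after the spectator, and
define $h_1,h_2$ by permutation. The operator $h_m$ is symmetric with respect
to $\av{\cdots}$, and it annihilates any function of $k_m$ alone. Our results
involve only the two combinations
\begin{equation}
z=\zeta_3\eps^3+\tfrac32\zeta_4\eps^4\,,\qquad y=\zeta_5\eps^5\,,
\end{equation}
and we drop terms of $\ord(\eps^6)$ in the integrals.

The even amplitude starts at NLL accuracy, with two-Reggeon exchange,
\begin{equation}
\hat\cM^{(+)}=\frac{\eta}{2}\sum_{n\ge0}\frac{x^n}{n!}\,\mu_n(\delta)\;
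\bS\cM^{(0)},\qquad
\mu_n(\delta)=\av{[(1-\delta)h+\delta(v_1+v_2)]^n\,1}_2\,.
\label{even}
\end{equation}
Its poles are known to all orders and its finite parts through thirteen
loops~\cite{CGRV1,CGRV2}. In our notation, Eqs.~(2.28)--(2.33) of
Ref.~\cite{CGRV2} give
\begin{gather}
\mu_0=2,\qquad \mu_1=-\delta\,(1+18z+126y),\qquad
\mu_2=\delta^2\left(\tfrac23-\tfrac{44}{3}z-476y\right),\nn\\
\mu_3=-\delta^3\left(\tfrac12+700y\right)-\delta^2(z+167y),\qquad
\mu_4(-1)=\tfrac25-\tfrac45z-\tfrac{844}{5}y\,.
\label{mus}
\end{gather}

Three Reggeons evolve through pairwise interactions~\cite{BKP,CGV}. Let
$\tau_3=2-(\bT_1+\bT_2)^2/N$, and cyclically, where $\bT_m$ is the colour
charge of Reggeon $m$. The $\tau_m$ are Hermitian, their eigenvalues are among
$2,1,0,\pm2/N$, and $\sum_m\tau_m=2-\delta$. In the evolution in $x$, each
Reggeon contributes its trajectory $\xi_m$, and the pair $(12)$ contributes
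$\tau_3(h_3+\bar\xi_3-\xi_1-\xi_2)$. Subtracting $1+\delta$, we obtain the
kernel for the reduced amplitude,
\begin{equation}
K=\sum_m\tau_m\,(h_m+u_m+v_m)-(1-\delta)\sum_m v_m\,.
\label{kgen}
\end{equation}
In the octet channel, where $\sum_m\tau_m=2$, it can be written as
\begin{equation}
K=\sum_m\big[\tau_mh_m+(\tau_m-1)\,\phi_m\big]\,,\qquad
\phi_1=v_1-u_2-u_3\quad\text{and cyclically.}
\label{koct}
\end{equation}

Only the octet interferes with the tree. To NNLL accuracy, the interference
has the form
\begin{equation}
\cA_{ij}\equiv\frac{\cM^{(0)*}\cM^{(-)}}{|\cM^{(0)}|^2}
=C^iC^j\,e^{\alpha(t)L}\,(1+R_{ij})\,,\qquad
R_{ij}=\frac{\eta^2}{6N^2}\sum_{\ell\ge2}\frac{x^{\ell-2}}{(\ell-2)!}\,
Q^{(\ell)}_{ij}\,,
\label{odd}
\end{equation}
where $C^i$ and $\alpha(t)$ are the impact factor and the trajectory of a
single Reggeon, and $\ell$ counts the loops. For $\ell\ge4$, the term
$\tgs^{2\ell}L^{\ell-2}$ of $\ln\cA_{ij}$ comes from $Q^{(\ell)}_{ij}$ alone.
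It is therefore independent of how the pole is separated from the cut.

To specify $Q^{(\ell)}_{ij}$, one represents each parton by a Wilson line
$U=\exp(i\gs W^aT^a)$, where $W$ is the Reggeon field~\cite{CH}. We assign the
wave function $\Psi$ to the octet operator
\begin{equation}
\frac{(i\gs)^3}{3!}\,\frac{1}{2N}\;T^c\,\Psi^{ca_1a_2a_3}\,
W^{a_1}(k_1)W^{a_2}(k_2)W^{a_3}(k_3)\,,
\label{wf}
\end{equation}
and we denote by $\Psi\cdot\Psi'$ the contraction of all four indices, divided
by $N_A$. Each additional Reggeon brings a factor $2\eta\,Dk$, which accounts
for the prefactor in \eqn{odd}. The cubic term of $U$ has the wave function
$d_i=2N\,{\rm Str}(T^cT^{a_1}T^{a_2}T^{a_3})/T_i$, with Str the symmetrised
trace, $T_q=1/2$ and $T_g=N$. From the $SU(N)$ identity
${\rm tr}_G W^4=2N\,{\rm tr}_FW^4+6({\rm tr}_FW^2)^2$ we have
\begin{equation}
d_g-d_q=c\equiv c_1+c_2+c_3\,,\qquad
c_1=\delta^{ca_1}\delta^{a_2a_3}\quad\text{and cyclically.}
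\label{cdef}
\end{equation}
One step of evolution also turns a single Reggeon into a three-Reggeon state,
whose wave function we call $e$. The reverse transition is the transpose of
this one~\cite{CGV}. The NNLL tower is then given by Eq.~(12) of
Ref.~\cite{FGMV}, which reads
\begin{equation}
Q^{(\ell)}_{ij}=\big\langle\, d_j\cdot K^{\ell-2}d_i+e\cdot K^{\ell-3}d_i
+d_j\cdot K^{\ell-3}e+e\cdot K^{\ell-4}e\,\big\rangle\,,
\label{tower}
\end{equation}
where terms with a negative power of $K$ are absent.

The odd amplitude has two more channels $F$: the singlet in quark-quark
scattering and the decuplets in gluon-gluon scattering. They do not mix with a
single Reggeon. If $P_F$ is the projector and $d$ is the corresponding
component of the cubic term of $U$, then~\cite{CGV,FGMV}
\begin{equation}
P_F\hat\cM^{(-)}=\frac{\eta^2}{6}\sum_{\ell\ge2}
\frac{x^{\ell-2}}{(\ell-2)!}\,Q^{(\ell)}_F\;P_F\bS^2\cM^{(0)}\,,\qquad
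Q^{(\ell)}_F=\frac{\av{d\cdot K^{\ell-2}d}}{d\cdot d}\,.
\label{other}
\end{equation}
\eqns{tower}{other} are our starting point.

\section{The all-order amplitude in the high-energy limit}
\label{sec:c}

Since $K$ is symmetric, the four terms of \eqn{tower} combine into one,
\begin{equation}
Q^{(\ell)}_{ij}=\av{\chi_j\cdot K^{\ell-4}\chi_i}\,,\qquad
\chi_i=Kd_i+e\,,\qquad \ell\ge4\,.
\label{master}
\end{equation}
The source $\chi_i$ is the cubic term obtained by acting with the reduced
evolution on the whole Wilson line. We can therefore find it without computing
$Kd_i$ and $e$ separately. For any $N$, a fundamental Wilson line at
transverse position $\bb$ obeys~\cite{Balitsky}
\begin{equation}
\frac{\partial U(\bb)}{\partial x}=\int d^{2-2\eps}\br\;\rho(\br)
\left[U(\bb+\br)\,\frac1N{\rm tr}\big(U^\dagger(\bb+\br)U(\bb)\big)
-U(\bb)\right],
\label{bal}
\end{equation}
where $\rho\propto(\br^2)^{2\eps-1}$ is normalised by the gluon trajectory,
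$\int d^{2-2\eps}\br\,\rho(\br)(e^{ik\cdot\br}-1)=\xi(k)$.

If the normalised trace is replaced by one, the right-hand side becomes
$\xi(q)U=U$ in momentum space. This is the familiar linearisation of the
planar limit~\cite{CH,CGV}, and it is exactly the term that the reduced
evolution subtracts. The source comes from the deviation of the normalised
trace from one, which is
$-\gs^2[W^a(\bb)-W^a(\bb+\br)]^2/(4N)+\ord(W^3)$. The $\ord(W^3)$ part
multiplies the unit matrix at this order, so the cubic octet term is
\begin{equation}
\frac{(i\gs)^3}{4N}\,T^c\,W^c(k_1)W^a(k_2)W^a(k_3)
\int d^{2-2\eps}\br\;\rho(\br)\,e^{ik_1\cdot\br}
(1-e^{ik_2\cdot\br})(1-e^{ik_3\cdot\br})\,.
\end{equation}
The integral equals $\xi_1-\bar\xi_2-\bar\xi_3+1=\phi_1$. We symmetrise in the
three Reggeons, compare with \eqn{wf}, and use $\chi_g-\chi_q=Kc$. The result,
exact in $N$ and $\eps$, is
\begin{equation}
\chi_q=\sum_m\phi_m\,c_m\,,\qquad
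\chi_g=\sum_m\phi_m\big[c_m+(\tau_m-1)\,c\big]\,.
\label{sources}
\end{equation}
The symmetrised trace of four generators, which dominates $d_i$ at large $N$,
has dropped out.

The conjecture of Ref.~\cite{Dis} now follows. A planar term at $\ell$ loops
grows as $N^\ell$, which requires $Q^{(\ell)}_{ij}\sim N^4$. By
\eqns{master}{sources}, $Q^{(\ell)}_{ij}$ is a finite sum of $N$-independent
integrals, multiplied by colour factors
$c_m\cdot\tau_{m_1}\cdots\tau_{m_n}c_{m'}$ with $n\le\ell-2$. Since
$\|\tau_m\|\le2$ and $c_m\cdot c_m=N_A$, each of these is bounded by $2^nN_A$.
Hence
\begin{equation}
Q^{(\ell)}_{ij}=\ord(N^2)\qquad\text{for all }\ell\ge4\,.
\label{nonplanar}
\end{equation}
In the other two channels the same bound gives $Q_F^{(\ell)}=\ord(1)$. These
channels are therefore suppressed at every order at least as much as at two
loops, where they are known to be non-planar~\cite{Dis}. Thus the reduced
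multi-Reggeon amplitude has no planar NNLL term beyond three loops.

We can also identify the terms of $\ord(N^2)$. We have
\begin{equation}
\tau_1c_1=2c_1\,,\qquad
\tau_2c_1=-\tau_3c_1=f_1\equiv\frac2N\,f^{bca_1}f^{ba_2a_3}\,,\qquad
\tau_1f_1=f_1\,,
\label{colour1}
\end{equation}
and cyclically, with $f_1+f_2+f_3=0$ by the Jacobi identity. The scalar
products are
\begin{equation}
c_1\cdot c_2=1,\quad c_1\cdot f_1=0,\quad c_2\cdot f_1=-c_3\cdot f_1=2,\quad
f_1\cdot f_1=4,\quad f_1\cdot f_2=-2\,.
\label{colour2}
\end{equation}
In a colour factor $c_m\cdot\tau_{m_1}\cdots\tau_{m_n}c_{m'}$, let the $\tau$'s
act to the right until an $f$ appears, and let the remaining ones act to the
left in the same way. Unless all labels coincide, we are left with a multiple
of $c_m\cdot c_{m'}$ with $m\ne m'$, of $c\cdot f$, or of a product of
$\tau$'s between two $f$'s. All of these are $\ord(1)$. The leading term is
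thus obtained by setting $\tau_1=2$, $\tau_2=\tau_3=0$, and multiplying by
$3N^2$,
\begin{gather}
Q^{(\ell)}_{ij}=3N^2\,\av{\psi_j\,(v_1+K_P)^{\ell-4}\,\psi_i}+\ord(1)\,,
\qquad\ell\ge4\,,\nn\\
\psi_q=\phi_1\,,\qquad\psi_g=2\phi_1-\phi_2-\phi_3\,,\qquad
K_P=2h_1+2\bar\xi_1-\xi_2-\xi_3\,.
\label{largeN}
\end{gather}
Here $K_P$ is the colour-singlet BFKL kernel of the pair $(23)$, and it
commutes with the reduced trajectory $v_1$ of the remaining Reggeon. The first
non-planar correction is therefore a cut of the Mandelstam
type~\cite{Mandelstam}, formed by a reggeized gluon and a Pomeron that do not
interact.

We turn to the violation of factorisation. The single-Reggeon factors cancel
in the combination
\begin{equation}
\cV=\ln\cA_{qg}-\tfrac12\ln\cA_{gg}-\tfrac12\ln\cA_{qq}\,,
\end{equation}
and so does $e$. From \eqns{cdef}{tower},
\begin{equation}
\cV=-\frac{\eta^2}{12N^2}\sum_{\ell\ge2}\frac{x^{\ell-2}}{(\ell-2)!}\,
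Q_\cV^{(\ell)}\,,\qquad
Q_\cV^{(\ell)}=Q^{(\ell)}_{gg}+Q^{(\ell)}_{qq}-2Q^{(\ell)}_{qg}
=\av{c\cdot K^{\ell-2}c}\,.
\end{equation}
Since $c\cdot c=3(N^2+1)$ and $\av{1}=3+\ord(\eps^3)$, the first term is
$3\pi^2\tgs^4(N^2+1)/(N^2\eps^2)$, which is the result of Ref.~\cite{DG}. At
large $N$ we replace $K$ by $v_1+K_P$ as above. The integral over the pair, at
fixed total momentum $k$, is then the singlet amplitude of \eqn{even} at
momentum transfer $k$. We obtain
\begin{equation}
\cV=\frac{\pi^2\tgs^4}{\eps^2}\left[e^{-x}\int\frac{Dk}{k^2(q-k)^2}\;
e^{x\xi(q-k)}\sum_{n\ge0}\frac{x^n}{n!}\,\mu_n(-1)\,\xi(k)^{n+1}
+\ord\Big(\frac1{N^2}\Big)\right].
\label{resum}
\end{equation}
This extends the result of Ref.~\cite{DG} to all orders at large $N$. The
remaining integral is elementary. In terms of the ratios of Gamma functions
$I_{ab}$ of \eqn{bubbles},
\begin{equation}
Q_\cV^{(\ell)}=3N^2\sum_{a+b+n=\ell-2}\frac{(-1)^b\,(\ell-2)!}{a!\,b!\,n!}\;
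\mu_n(-1)\,I_{a,n+1}+\ord(1)\,.
\label{resumb}
\end{equation}
For instance, \eqn{mus} determines all the six-loop poles at large $N$,
\begin{equation}
Q_\cV^{(6)}=N^2\left(\tfrac35-\tfrac{2152}{5}z-\tfrac{136688}{5}y\right)+\ord(1)\,.
\end{equation}

\section{The five-loop amplitude in the high-energy limit}
\label{sec:d}

We now keep $N$ finite. We use the colour tensors
$(c_3,\,c_1+c_2,\,f_1-f_2\,|\,c_1-c_2,\,f_3)$, of which the first three are
even and the last two odd under $1\leftrightarrow2$. With
$\phi_\pm=(\phi_1\pm\phi_2)/2$ and $\sigma=\phi_3-\phi_+$, the sources have the
components
\begin{equation}
\chi_q=(\phi_3,\phi_+,0\,|\,\phi_-,0)\,,\qquad
\chi_g=(2\sigma,-\sigma,-\sigma\,|\,3\phi_-,3\phi_-)\,.
\end{equation}
The scalar products and the matrix elements of $\tau_3$ follow from
\eqns{colour1}{colour2} and from $\sum_m\tau_m=2$. They are, respectively,
\begin{equation}
\begin{pmatrix}N_A&2&-4\\2&2N_A+2&4\\-4&4&12\end{pmatrix}\oplus
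\begin{pmatrix}2N_A-2&4\\4&4\end{pmatrix},\qquad
\begin{pmatrix}2N_A&4&-8\\4&-4&-12\\-8&-12&4\end{pmatrix}\oplus
\begin{pmatrix}4&4\\4&4\end{pmatrix}.
\end{equation}

At four loops only the scalar products are needed. Up to $\ord(\eps^5)$,
Appendix~\ref{sec:app} gives $\av{\phi_1^2}=\frac16-\frac{104}{3}z$ and
$\av{\phi_1\phi_2}=-z$, so that
\begin{gather}
Q^{(4)}_{gg}=3(N^2+4)(1-202z)\,,\qquad Q^{(4)}_{qg}=N^2(1-202z)\,,\nn\\
Q^{(4)}_{qq}=(N^2-1)\left(\tfrac12-104z\right)-6z\,.
\end{gather}
These agree with the octet projection of Eq.~(21) of Ref.~\cite{FGMV}.

At five loops, Bose symmetry gives
$Q^{(5)}_{ij}=3\av{\chi_j\cdot[\tau_3(h_3+\phi_3)-\phi_3]\chi_i}$. Carrying out
the colour sums, we find
\begin{align}
\tfrac13Q^{(5)}_{gg}&=N_A\,(8H_1-16H_2+4H_3+4H_4+2T_1-12T_2+10T_3)\nn\\
&\quad-8H_1+16H_2+68H_3-76H_4-38T_1+84T_2-46T_3\,,\nn\\
\tfrac13Q^{(5)}_{qg}&=N^2\,(4H_1-4H_2+2T_1-4T_2+2T_3)+24\,(H_2-H_4+T_2-T_3)\,,\nn\\
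\tfrac13Q^{(5)}_{qq}&=N_A\,(2H_1+T_1-2T_2)+8H_2-4H_4+4T_2-6T_3\,.
\label{assemble}
\end{align}
The seven integrals follow from those of Appendix~\ref{sec:app},
\begin{align}
T_1&=\av{\phi_1^3}=-\tfrac1{10}+\tfrac{203}{5}z+1833y\,,&
H_1&=\av{\phi_3h_3\phi_3}=-\tfrac45z-\tfrac{1368}{5}y-2A_4\,,\nn\\
T_2&=\av{\phi_1^2\phi_2}=-36y-2A_4\,,&
H_2&=\av{\phi_3h_3\phi_1}=-36y-A_4\,,\nn\\
T_3&=\av{\phi_1\phi_2\phi_3}=-30y-2A_4\,,&
H_3&=\av{\phi_1h_3\phi_1}=-\tfrac15z-\tfrac{17}{5}y\,,\nn\\
&&H_4&=\av{\phi_1h_3\phi_2}=-32y-A_4\,.
\end{align}
The integral $A_4=\av{u_1u_2u_3}$ cancels in \eqn{assemble}, so we do not need
its value. The five-loop term of $\ln\cA_{ij}$ is
$-\frac{8\pi^2N}{9\eps^5}\,\tgs^{10}L^3\,Q^{(5)}_{ij}$, with
\begin{align}
Q^{(5)}_{gg}&=N^2\left(-\tfrac35+222z+\tfrac{30654}{5}y\right)
+12-4872z-208584y\,,\nn\\
Q^{(5)}_{qg}&=N^2\left(-\tfrac35+234z+\tfrac{41994}{5}y\right)-720y\,,\nn\\
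Q^{(5)}_{qq}&=(N^2-1)\left(-\tfrac3{10}+117z+\tfrac{20367}{5}y\right)-372y\,.
\label{five}
\end{align}
Hence the five-loop violation of factorisation is
\begin{equation}
Q^{(5)}_\cV=N^2\left(\tfrac3{10}-129z-\tfrac{32967}{5}y\right)
+\tfrac{123}{10}-4989z-\tfrac{1057947}{5}y\,.
\label{fiveviol}
\end{equation}
Its leading term agrees with \eqn{resumb}.

In the singlet channel $d\propto d^{a_1a_2a_3}$, so that $\tau_m=1$. Then
\eqn{kgen} gives $Q^{(5)}_1=\av{Y^3+3Yh_3Y}$, with $Y=\sum_m(u_m-v_m)$.

In the decuplet channel, expanding the adjoint Wilson line
$2\,{\rm tr}(T^aUT^bU^\dagger)$ shows that $d$ is a sum of three tensors. In
each of them one pair of Reggeons forms a symmetric octet, and the normalised
overlap of any two is $2/(N^2-4)$. In the state $d$, the operator $\tau_1$
therefore equals 1 with weight $N^2/[3(N^2-4)]$, and $\pm2/N$ otherwise. Bose
symmetry and $\sum_m\tau_m=1$ then fix the expectation values
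\begin{gather}
\tau_1\to\frac13\,,\qquad \tau_1^2\to\frac13+\frac4{N^2}\,,\qquad
\tau_1^3\to\frac13+\frac4{3N^2}\,,\nn\\
\tau_1^2\tau_2\,,\ \tau_1\tau_2\tau_1\to\frac4{3N^2}\,,\qquad
\tau_1\tau_2\tau_3\to-\frac{14}{3N^2}\,.
\label{tauten}
\end{gather}
With $w_m=u_m+v_m$, this gives
\begin{equation}
Q^{(5)}_{10}=\av{w_1^3}+\frac4{N^2}\,
\av{w_1^3+6w_1^2w_2-7w_1w_2w_3+2w_1h_3w_1-7w_1h_3w_2}\,.
\end{equation}
Again $A_4$ cancels in both channels, and we find
\begin{align}
Q^{(5)}_{1}&=\tfrac65-\tfrac{12}{5}z-\tfrac{612}{5}y\,,\nn\\
Q^{(5)}_{10}&=-\tfrac35-\tfrac65z-\tfrac{11538}{5}y
-\frac1{N^2}\left(\tfrac85+\tfrac{2944}{5}z+\tfrac{214824}{5}y\right).
\label{fiveother}
\end{align}

We now compare these results with infrared factorisation, $\cM={\bf Z}\cH$,
where $\cH$ is finite and
${\bf Z}={\cal P}\exp[-\frac12\int_0^{-t}\bG\,d\lambda^2/\lambda^2]$. We
subtract poles minimally in the coupling $\as/\pi=4\tgs^2$. This differs from
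the $\overline{\rm MS}$ coupling by a factor $1+\ord(\eps^2)$, which changes
neither $\bG$ nor $\cH$ at $\eps=0$. The running of the coupling affects the
terms in $\eta^2$ only beyond NNLL accuracy. Apart from terms that are
absorbed in the Regge pole, the relevant part of the soft anomalous dimension
is~\cite{DDGMW,CH,FGMV}
\begin{equation}
\bG=\frac{\as}{\pi}\big(L\bT_t^2+i\pi\bS\big)
+\Big(\frac{\as}{\pi}\Big)^4\left(-\frac{i\pi\zeta_3N}{24}\,L^3\,
[\bT_t^2,[\bT_t^2,\bS]]+L^2\,\bG_4\right)
+\Big(\frac{\as}{\pi}\Big)^5L^3\,\bG_5\,.
\label{gamma}
\end{equation}
Here $\bG_4$ and $\bG_5$ are the real NNLL terms. The first is known, and the
second is to be determined.

In a channel $F$, let $\cM_F=\cM^{(0)}/N^2$ for the octet and
$\cM_F=P_F\bS^2\cM^{(0)}$ otherwise. We write
\begin{equation}
P_F\bG_4\cM^{(0)}=-\frac{\pi^2\zeta_3N^2}{8}\,\lambda_4\,\cM_F\,,\qquad
P_F\bG_5\cM^{(0)}=-\frac{3\pi^2\zeta_4N^3}{32}\,\lambda_5\,\cM_F\,.
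\end{equation}
Eqs.~(28) and (29) of Ref.~\cite{FGMV} give $\lambda_4=-1$ for the singlet and
$\lambda_4=-\frac13-\frac4{N^2}$ for the decuplets.

For each intermediate representation $R$ we define a weight by
$P_F\bS P_R\bS\cM^{(0)}=\omega_R\cM_F$. We abbreviate $\delta=\delta_R$ and
$\Delta=\delta_R-\delta_F$, and we denote $\sum_R\omega_R$ by a bar. For the
singlet, only $\delta=0$ contributes. For the decuplets, $-\Delta$ is
distributed as $\tau_1$ in \eqn{tauten}. For the octet, the weight of
$\delta=-1$ is $4N^4/N_A$, $2N^2$ and $N_A$ in $gg$, $qg$ and $qq$ scattering.
In $gg$ scattering the values $\delta=1\pm2/N$ also occur, with weights
$N^2(N\pm3)/(N\pm1)$. For the three processes this gives
\begin{equation}
\overline{\delta^2}=(6N^2+24,\ 2N^2,\ N_A)\,,\qquad
\overline{\delta^3}=(40-2N^2,\ -2N^2,\ -N_A)\,.
\end{equation}

At first order in $\eta$, \eqns{even}{gamma} show that the even hard function
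is $\eta\,\cH_RP_R\bS\cM^{(0)}$, with
\begin{equation}
\cH_R=-(9z+63y)\,\delta x-\left(\tfrac{11}{3}z+119y\right)\delta^2x^2
-\tfrac1{12}\left[\tfrac32\zeta_4\eps^4+(167+700\delta)y\right]\delta^2x^3
+\ord(x^4)\,.
\end{equation}
We then expand the ordered exponential in the variable
$\xi=(\lambda^2)^{-\eps}$. Through $\ord(x^3)$, the coefficient of
$\eta^2\cM_F$ in the reduced amplitude is
\begin{align}
&\sum_R\omega_R\int_0^1d\xi'\int_0^{\xi'}d\xi\;
e^{x\Delta(\xi'-\xi)-x\delta_F(1-\xi')}
\left[1-\tfrac13\zeta_3\eps^3x^3\big(\delta^2\xi'^3+\Delta^2\xi^3\big)\right]\nn\\
&+\sum_R\omega_R\,\cH_R\int_0^1d\xi\,e^{x\Delta(1-\xi)}
+\int_0^1d\xi\,\xi^3e^{-x\delta_F(1-\xi)}
\left[\lambda_4\zeta_3\eps^3x^2+\tfrac32\lambda_5\zeta_4\eps^4\xi x^3\right]
+\cH_F\,,
\end{align}
where $\eta^2\cH_F$ is finite. The term in $x^3$ must equal $Q^{(5)}/36$.
Writing $Q^{(5)}=Q_0+Q_zz+Q_yy$, the poles $1/\eps^5$, $\zeta_3/\eps^2$ and
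$\zeta_4/\eps$ require
\begin{align}
Q_0&=\tfrac3{10}\;\overline{(\Delta-\delta_F)(\Delta^2+\delta_F^2)}\,,
\label{ira}\\
Q_z&=-\overline{\big(66\,\delta^2\Delta+54\,\delta\Delta^2
+\tfrac{12}{5}\delta^2+\tfrac35\Delta^2\big)}-\tfrac95\,\delta_F\lambda_4\,,
\label{irb}\\
Q_z&=-\overline{\big(66\,\delta^2\Delta+54\,\delta\Delta^2+3\delta^2\big)}
+\tfrac{36}{5}\lambda_5\,.
\label{irc}
\end{align}
\eqns{ira}{irb} contain no unknown, and all five amplitudes in
\eqns{five}{fiveother} satisfy them. We note that the even amplitude fixes the
four-loop NLL term of \eqn{gamma} only when it acts on the tree. The check
(\ref{irb}) assumes that the same operator applies to the other colour states.
This assumption affects the double pole alone, and none of the results below.

\eqn{irc} gives $\lambda_5=0$ in the octet channel of all three processes,
$\lambda_5=-\frac13$ for the singlet and $\lambda_5=\frac19+\frac1{N^2}$ for
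the decuplets. The real NNLL term of the five-loop soft anomalous dimension is
thus
\begin{equation}
\bG_5\,\cM^{(0)}=\frac{\pi^2\zeta_4}{96}
\left[3N^3\,P_1-N(N^2+9)\,P_{10+\overline{10}}\right]\bS^2\cM^{(0)}\,.
\label{gammafive}
\end{equation}
Unlike its four-loop counterpart, it does not interfere with the tree.

Finally, the terms in $y$ give the hard function. The Regge pole does not
contribute to it at order $\as^5L^3$, because the finite part of the
trajectory starts at two loops. In the octet channel, the coefficient of
$(\as/\pi)^5L^3\cM^{(0)}$ is
$-\pi^2\zeta_5N(Q_y+4620\,\overline{\delta^3}+501\,\overline{\delta^2})/1152$,
that is,
\begin{equation}
\big(\cH_{gg},\ \cH_{qg},\ \cH_{qq}\big)^{(5,3)}=\frac{\pi^2\zeta_5N}{480}\,
\big(43N^2+4900,\ \ 300-67N^2,\ \ 19N^2+136\big)\,.
\label{hard}
\end{equation}

\section{Conclusions}

We have reduced the NNLL octet amplitude, from four loops onwards, to the
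matrix element (\ref{master}) between the sources (\ref{sources}). This led to
a proof that multi-Reggeon exchange is non-planar beyond three loops. It also
shows that at large $N$ the term found in Ref.~\cite{DG} is the first in the
expansion of a Reggeon-Pomeron cut, \eqn{resum}. For any $N$, we have computed
the five-loop term in all the odd channels, \eqns{five}{fiveother}. From it we
have obtained the violation of factorisation (\ref{fiveviol}), the soft
anomalous dimension (\ref{gammafive}) and the hard function (\ref{hard}). None
of these depends on the number of flavours.

Our results rest on the Wilson-line form of the NNLL tower,
\eqns{tower}{other}, which we have taken from the literature. Whether the
Regge cut should be identified with the non-planar terms is still
debated~\cite{Fadin}, but neither $\cV$ nor the five-loop coefficients depend
on that choice. A resummation at finite $N$ remains open, and we have not
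treated the even amplitude at NNLL accuracy.

\appendix
\section{The integrals of the five-loop amplitude in the high-energy limit}
\label{sec:app}

In this appendix we compute the cubic moments of $u_m$ and $v_m$, and the
matrix elements of $h_3$ between linear functions of them. We work in two
transverse dimensions at generic momenta and keep $\eps$ only in the soft
regions, an idea that we take from the two-Reggeon calculation of
Ref.~\cite{CGRV2}.

\subsection{Bubble integrals}

The standard one-loop formula gives
\begin{align}
\int Dk\,\frac{p^2\,\xi(k)^a\xi(p-k)^b}{k^2(p-k)^2}&=I_{ab}\,\xi(p)^{a+b+1},&
I_{ab}&=\frac{2+a+b}{(1+a)(1+b)}\,\frac{g_ag_b}{g_{a+b+1}}\,,\nn\\
\int\frac{Dk}{k^2}\,\xi(k)^a\xi(k+p)^b&=J_{ab}\,\xi(p)^{a+b+1},&
J_{ab}&=\frac{b}{(1+a)(1+a+b)}\,\frac{g_ag_b}{g_{a+b+1}}\,,
\label{bubbles}
\end{align}
where $g_n=(\gamma_n/\gamma_0)(\gamma_0/\gamma_1)^n$ and
$\gamma_n=\Gamma(1-(n+1)\eps)/\Gamma(1+n\eps)$. Expanding,
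\begin{equation}
g_n=1+\tfrac13n(n-1)(2n+5)\,z+\tfrac15\left[(n+1)^5+n^5-32n-1\right]y\,.
\end{equation}
Two successive integrations give
$\av{\xi_1^a\xi_2^b\xi_3^c\bar\xi_1^{\,n}}=I_{bc}\,I_{a,b+c+n+1}$. This
determines all moments that contain at most one of the three $u_m$. The cubic
ones are
\begin{align}
\av{v_1^3}&=-\tfrac12-z-339y\,,&
\av{v_1^2v_2}&=-\tfrac16-\tfrac43z-104y\,,\nn\\
\av{v_1v_2v_3}&=6z+126y\,,&
\av{u_1v_2^2}&=-\tfrac3{20}-\tfrac{17}{5}z-\tfrac{1073}{5}y\,,\nn\\
\av{u_1v_1^2}&=-264y\,,&
\av{u_1v_2v_3}&=-\tfrac2{15}+\tfrac{10}{3}z+\tfrac{422}{5}y\,,\nn\\
\av{u_1v_1v_2}&=2z-100y\,,&
\av{u_1^2v_2}&=-\tfrac7{60}+\tfrac{22}{15}z-\tfrac{704}{5}y\,,\nn\\
\av{u_1^2v_1}&=-272y\,,&
\av{u_1^3}&=-\tfrac1{10}-\tfrac15z-\tfrac{1803}{5}y\,.
\label{moments}
\end{align}
Up to permutations, four cubic moments remain,
\begin{equation}
A_1=\av{u_1u_2v_3}\,,\quad A_2=\av{u_1u_2v_1}\,,\quad
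A_3=\av{u_1^2u_2}\,,\quad A_4=\av{u_1u_2u_3}\,.
\end{equation}

For two Reggeons, \eqn{bubbles} gives $\av{v_1v_2}_2=-4z-108y$ and
$\av{v_1^2v_2}_2=-100y$. It also gives
\begin{equation}
\kappa_1\equiv\av{v_1hv_1}_2
=\tfrac12I_{10}^2-I_{10}I_{30}+I_{30}+I_{21}-I_{20}
=-\tfrac12z-\tfrac{77}{2}y\,.
\end{equation}
Let $\kappa_2=\av{v_1hv_2}_2$. The coefficient of $\delta^2$ in $\mu_3$ is
$2(\kappa_1+\kappa_2)$, so \eqn{mus} implies $\kappa_2=-45y$. For a pair of
total momentum $p$, both quantities scale as $\xi(p)^4$. Hence
\begin{equation}
\av{v_1h_3v_1}=I_{40}\,\kappa_1=-\tfrac35z-\tfrac{231}{5}y\,,\qquad
\av{v_1h_3v_2}=I_{40}\,\kappa_2=-54y\,.
\end{equation}

\subsection{The action of the kernel}

At generic momenta, $u_m$ and $v_m$ are $-\eps$ times a logarithm, up to
$\ord(\eps^2)$. In two dimensions, with $l_{ab}=\ln(a-b)^2$ and with discs of
small radius $r_0$ removed around $a$ and $b$,
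\begin{equation}
\int\frac{d^2k}{\pi}\,\frac{(a-b)^2\,\ln(k-c)^2}{(k-a)^2(k-b)^2}
=(l_{ab}-\ln r_0^2)(l_{ac}+l_{bc})+\tfrac12(l_{ac}-l_{bc})^2\,.
\end{equation}
This follows on changing to the complex variable $(k-a)/(k-b)$ and averaging
over its phase. Applying it to the three terms of \eqn{hdef}, we find
\begin{align}
h_3u_1&=P+E\,,&
P&=\tfrac12\big[u_1(v_1-u_3)+(u_1-v_3)(v_2-u_3-u_1)\big]\,,\nn\\
h_3v_1&=P'+E'\,,&
P'&=\tfrac12(v_1-u_3)(v_2-u_3)\,,
\end{align}
where the remainders $E$ and $E'$ are $\ord(\eps^3)$ at generic momenta.

Let $X$ be any of the $u_m,v_m$, and let $\{\cdots\}$ denote the integral
$\int Dk_1\,p^2/(k_1^2k_2^2)$ at fixed $k_3=q-p$. Both $P$ and $h_3u_1$ vanish
as a power when $k_1\to0$ or $k_2\to0$, so this integration produces no pole
in $\{XE\}$. Since $X$ and $Dk$ are $\ord(\eps)$, we have
$\{XE\}=\ord(\eps^5)$. This function is power suppressed as $p\to0$. As
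$k_3\to0$, it tends to a polynomial $\{XE\}_0$ in $\xi\equiv\xi_3$, up to
powers of $k_3$.

If we subtract this polynomial for $k_3^2<1$, the integral over $k_3$ converges
and is $\ord(\eps^6)$. Moreover,
$\int_{k_3^2<1}Dk_3/k_3^2=[1+\ord(\eps^3)]\int_0^1d\xi$, and the polynomials
found below are $\ord(\eps^3)$. Therefore
\begin{equation}
\av{XE}=\int_0^1d\xi\,\{XE\}_0+\ord(\eps^6)\,.
\label{softrule}
\end{equation}
The same holds for $\av{u_1E'}$, because $u_1$ vanishes at $k_1=0$ and $E'$
vanishes at $k_2=0$.

We obtain the polynomials by expanding in regions~\cite{BS}. The region
$k_1\sim k_3$ is power suppressed, and so are those in which the kernel
connects a soft momentum to a hard one. Two regions remain. In the first,
$k_1$ and $k_2$ are hard. Then $u_1\to v_2$, $u_2\to v_1$, $u_3\to0$ and
$P,P'\to\frac12v_1v_2$, so we recover the two-Reggeon integrals.

In the second region $k_2\sim k_3$. Then $v_1,u_2,u_3,P'\to0$ and
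$P\to\frac12(\bar\xi_1-\xi)(\xi_2-\bar\xi_1)$, where
$\bar\xi_1=\xi(k_2+k_3)$. The kernel in \eqn{hdef} becomes
$2k_2\cdot k_2'/[k_2'^2(k_2-k_2')^2]$. The integrals of $P$, $\xi_2P$ and
$\bar\xi_1P$ over this region are $\pi_0\xi^3$, $\pi_v\xi^4$ and $\pi_u\xi^4$.
With $h_3u_1$ in place of $P$ they are $0$, $\rho_v\xi^4$ and $\rho_u\xi^4$.
All are products of bubbles,
\begin{align}
\pi_0&=\tfrac12(J_{11}-J_{02}+J_{01})=2z+34y\,,\nn\\
\pi_v&=\tfrac12(J_{21}-J_{12}+J_{11})=2z+44y\,,\nn\\
\pi_u&=\tfrac12(J_{12}-J_{03}-J_{11}+J_{02})=2z+74y\,,\nn\\
\rho_v&=\tfrac12(I_{00}-I_{10}-J_{01})\,J_{21}=\tfrac12z+\tfrac72y\,,\nn\\
\rho_u&=\tfrac12J_{01}^2-J_{01}J_{03}+J_{12}=\tfrac12z+\tfrac{57}{2}y\,.
\end{align}
Adding the two regions and using \eqn{softrule}, we obtain $\av{u_3E}=0$ and
\begin{align}
\{v_3E\}_0&=(1-\xi)(\pi_0\xi^3-2z-54y)\,,&
\av{v_3E}&=-\tfrac9{10}z-\tfrac{253}{10}y\,,\nn\\
\{v_2E\}_0&=\kappa_1+50y+\pi_0\xi^3+(\rho_v-\pi_v)\xi^4\,,&
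\av{v_2E}&=-\tfrac3{10}z+\tfrac{119}{10}y\,,\nn\\
\{u_1E\}_0&=\kappa_1+50y+\pi_0\xi^3+(\rho_u-\pi_u)\xi^4\,,&
\av{u_1E}&=-\tfrac3{10}z+\tfrac{109}{10}y\,.
\end{align}
In the other three cases only the hard region contributes,
\begin{equation}
\av{v_1E}=\av{u_2E}=\av{u_1E'}=\kappa_2+50y=5y\,.
\end{equation}

\subsection{The remaining integrals}

The symmetry of $h_3$ implies
\begin{equation}
\av{v_3h_3u_1}=0\,,\qquad\av{u_3h_3u_1}=0\,,\qquad
\av{v_1h_3u_1}=\av{u_1h_3v_1}\,.
\end{equation}
We insert $P+E$ and $P'+E'$, and use \eqn{moments}. The three identities become
\begin{equation}
A_2=-150y\,,\qquad A_1+2A_2-3A_3=2z+172y\,,\qquad A_1-A_2-A_3=2z+318y\,,
\end{equation}
so that $A_1=2z+16y$ and $A_3=-152y$. The identity $\av{h_3u_1}=0$, treated in
the same way to one order less in $\eps$, gives the moment
$\av{u_1u_2}=-4z+\ord(\eps^5)$ that is needed at four loops.

The last four matrix elements now follow from
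$\av{Xh_3u_1}=\av{XP}+\av{XE}$,
\begin{align}
\av{v_1h_3u_1}&=-54y\,,&
\av{v_2h_3u_1}&=-\tfrac25z-\tfrac{234}{5}y\,,\nn\\
\av{u_2h_3u_1}&=-86y-A_4\,,&
\av{u_1h_3u_1}&=-\tfrac25z-\tfrac{254}{5}y\,.
\end{align}
One symmetry relation is left over as a check. The quantity
$\av{(u_1-v_3)h_3v_2}$ receives $-z-86y$ from $P'$ and
$\frac35z+\frac{196}{5}y$ from the remainder. The sum equals
$\av{v_2h_3u_1}$, as it must.

\end{document}
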